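\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newenvironment{pf}{\medskip\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{{\huge\bf Walls, free quotients, and\\ the Novikov problem on\\ cubical lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.P.~Novikov asked for a characterization of the cubical complexes which
can be embedded in, or mapped non-degenerately to, a standard cubical
lattice. The answer is shown to be governed by the corank of the
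fundamental group, the largest rank of a free quotient. In corank at most
one the only obstructions to a map are self-crossings of walls, their
holonomy, and the failure of Tutte's matching condition in a graph of
walls. For {\em every} closed manifold of corank at least two, deciding
which of its cubulations can be mapped is NP-complete. For embeddings of
manifolds of dimension at least two the same transition occurs between
coranks zero and one. Assuming $\mathrm{NP}\neq\mathrm{coNP}$, this
determines exactly the manifolds, and the fundamental groups, for which
the problem has a complete system of efficiently verifiable obstructions.
\end{abstract}

\section{Introduction}

Every finite simplicial complex lies in a simplex. A cubical complex need
not lie in a cube, or in a cubical lattice, and it may not even admit a map
to a lattice which is injective on each cube. Motivated by the
$3$-dimensional Ising model, S.P.~Novikov asked which cubical complexes, and
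in particular which cubulated manifolds, admit such an embedding or such a
map \cite{Novikov} \cite{BuPa}.

\v Zivaljevi\'c \cite{Ziv}, extending Joswig's groups of projectivities
\cite{Joswig}, approached this question through combinatorial groupoids and
found an obstruction $I(K)\in\mathbb{Z}_2$ of holonomy type. The same
invariant bears on Habegger's problem about bubble moves, which has since
been solved by Adiprasito and Liu \cite{AL}, following a conjecture of Funar
\cite{Funar}. It is natural to ask whether the obstructions for Novikov's
problem can also be completed, so that each complex either goes into a
lattice or fails to do so for a reason which is easy to check.

We answer this question for every closed manifold of dimension at least two
and for every finitely presented fundamental group. Either we give a
complete list of obstructions, or we prove that the problem is NP-complete.
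As in the formulation of \cite{Ziv}, the dimension of the lattice is not
prescribed. Lattices of a fixed dimension are not treated here.

\subsection{The guiding idea}

Sliding edges across squares divides the edges of a cubical complex $K$ into
classes, its {\em walls}. To map $K$ to a cube is to distribute the walls
among the coordinates. The walls assigned to one coordinate must not cross,
and together they must divide $K$ in two. If this takes $r+1$ walls, then
$\pi_1(K)$ maps onto the free group of rank $r$.

So the {\em corank} of $\pi_1(K)$ bounds the size of the groups into which
the walls have to be divided. In corank $0$ there is nothing to choose. In
corank $1$ we meet the theory of perfect matchings, and in corank $2$ we
meet $3$-dimensional matching. An embedding imposes additional conditions
on pairs of groups, and these make the problem hard one step earlier. The
main construction of the paper shows that hard instances occur on each
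manifold whose fundamental group leaves room for them. The outcome is
displayed in Table~\ref{tab:main}.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline
{\bf corank} & {\bf example} & {\bf maps} & {\bf embeddings}\\ \hline\hline
$0$ & sphere & all walls are tame & tame walls separate\\
 & & & all vertices\\ \hline
$1$ & torus & tame walls and & NP-complete\\
 & & Tutte's condition & \\ \hline
$\geq 2$ & genus $2$ & NP-complete & NP-complete\\ \hline
\end{tabular}
\end{center}
\caption{The Novikov problem for cubulations of a fixed closed manifold.}
\label{tab:main}
\end{table}

\subsection{An outline of the paper}

Section~\ref{sec:groupoids} introduces the groupoid of parallel edges and
bundles of cubical complexes. Section~\ref{sec:lattices} reviews earlier
work, proves the bound by the corank (Theorem~\ref{thm:blocks}), and derives
the criteria in coranks $0$ and $1$ (Theorem~\ref{thm:matching},
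Corollary~\ref{cor:zero}).

Section~\ref{sec:construction} constructs cubulations of a given manifold
whose walls follow a prescribed pattern (Proposition~\ref{prop:realize}).
Section~\ref{sec:dichotomy} contains the two hardness results
(Theorems~\ref{thm:map-hard} and~\ref{thm:emb-hard}) and the resulting
classification (Theorem~\ref{thm:main}, Corollary~\ref{cor:groups}).

\section{Groupoids and bundles}\label{sec:groupoids}

A {\em cubical complex} is a finite regular $CW$-complex whose closed cells
are combinatorial cubes, any two of which are disjoint or meet in a common
face. A {\em cubulation} of a PL manifold $M$ is a cubical complex PL
homeomorphic to $M$. A map is {\em non-degenerate} if it takes each cube
isomorphically onto a cube, and an {\em embedding} is an injective
non-degenerate map. We call $K$ {\em mappable}, respectively {\em
embeddable}, if for some $N$ it has a non-degenerate map, respectively an
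embedding, into the standard cubical lattice of $\mathbb{R}^N$. The letter
$K$ always denotes a connected cubical complex.

\subsection{The groupoid of parallel edges}

The following notions are standard, see \cite{Funar} \cite{HW}. We express
them in the language of \cite{Ziv}.

\begin{defin}
The objects of the groupoid $\mathcal{P}(K)$ are the edges of $K$. If $e,e'$
are opposite sides of a square, the other two sides define a bijection
between the ends of $e$ and the ends of $e'$. The morphisms are the
compositions of these bijections. A {\em wall} is a connected component of
$\mathcal{P}(K)$, regarded as a set of edges. It is {\em two-sided} if its
holonomy group is trivial, that is if its edges can be oriented compatibly
with all morphisms.

Two walls, distinct or equal, {\em cross} if they contain adjacent sides of a
square. A wall is {\em tame} if it is two-sided and does not cross itself. A
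set of walls is {\em non-crossing} if none of them crosses itself or another
member of the set.
\end{defin}

A square has an even number of sides in each wall. Consequently the parity
of the number of times a closed edge path meets a wall depends only on the
free homotopy class of the path.

A {\em cut} is the set of all edges with exactly one end in a given set of
vertices. Equivalently, it is a set of edges which every closed edge path
meets an even number of times. A cut {\em separates} two vertices if the
paths between them meet it an odd number of times.

\begin{defin}
A {\em block} is a non-empty, non-crossing set of walls whose union is a
cut. A tame wall is {\em separating} if it is a cut by itself, and {\em
essential} otherwise.
\end{defin}

\begin{lemma}\label{lem:refine}
All walls in a block are tame. If $B'\subsetneq B$ are blocks, then
$B\setminus B'$ is a block, and two vertices separated by $B$ are separated
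by $B'$ or by $B\setminus B'$.
\end{lemma}

\begin{pf}
Orient the edges of the cut from one of its two sets of vertices to the
other. If two opposite sides of a square are in the cut, the remaining two
are not, because a block is non-crossing. Hence the orientation is
compatible with $\mathcal{P}(K)$. The second statement follows by counting
modulo $2$.
\end{pf}

\subsection{Cubical bundles}

As in \cite{Ziv}, the word ``bundle'' refers to a diagram of spaces. Here
the fibres are allowed to grow when we pass to a face.

\begin{defin}
A {\em cubical bundle} over a cubical complex $C$ assigns a non-empty
connected cubical complex $X_F$ to each cube $F$ of $C$, and an embedding
$X_F\rightarrow X_{F'}$ to each inclusion $F'\subset F$, in a functorial
way. Its {\em total space} is obtained from the disjoint union of all
$F\times X_F$ by identifying $F'\times X_F$ with its image in $F'\times
X_{F'}$ whenever $F'\subset F$.
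\end{defin}

\begin{prop}\label{prop:bundle}
The total space of a cubical bundle is a cubical complex. Its cubes are the
products $F\times G$, where $G$ is a cube of $X_F$.
\end{prop}

\begin{pf}
Each $F\times G$ is embedded, since the maps between fibres are injective.
A common face of $F_1\times G_1$ and $F_2\times G_2$ lies over a face $F'$
of $F=F_1\cap F_2$. Let $G$ be the intersection of the images of $G_1$ and
$G_2$ in $X_F$. It is empty or a face of both. As $X_F\rightarrow X_{F'}$ is
injective, the images of $G_1$ and $G_2$ in $X_{F'}$ meet exactly in the
image of $G$. So the two cubes are disjoint or meet in $F\times G$.
\end{pf}

\section{Cubical complexes in lattices}\label{sec:lattices}

\subsection{The Novikov problem -- earlier work}

The problem was studied by Dolbilin, Shtan'ko and Shtogrin \cite{DSS86}
\cite{SS92} \cite{DSS95} and by Karalashvili \cite{Kar}; a summary can be
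found in \cite{Funar}. They settled the case of the $2$-sphere and gave
necessary and sufficient conditions for the mappability of a manifold. It is
known from their work that a cubulation without self-crossing walls is
mappable if $H^1(M;\mathbb{Z}_2)=0$, and that the standard cubical
subdivision of a triangulation is embeddable. Funar \cite{Funar} proved that
all mappable cubulations of a manifold are related by bubble moves.

Subgraphs of cubes were described in terms of edge colorings by Havel and
Mor\'avek \cite{HM}, and this description extends to complexes, see
\cite{Rowlands}. Recognizing such graphs is NP-complete by a theorem of
Afrati, Papadimitriou and Papageorgiou \cite{APP}. That result puts no
restriction on the topology, and it has no counterpart for maps, since a
graph is mappable precisely when it is bipartite.

The next proposition is a version of these known criteria, and we claim no
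novelty for it. It asks for a suitable partition of the walls. What remains
to be understood is when such a partition exists.

\begin{prop}\label{prop:criterion}
$K$ is mappable if and only if its walls can be partitioned into blocks. It
is embeddable if and only if there is such a partition in which every two
distinct vertices are separated by some block.
\end{prop}

\begin{pf}
A path of length $l$ embeds in the cube $I^l$ by changing one coordinate at
a time. Taking products, we see that each finite subcomplex of a lattice
embeds in a cube. We may therefore take the target to be $I^N$.

Suppose that $f:K\rightarrow I^N$ is non-degenerate. The edges along which
the coordinate $f_i$ changes form a cut $E_i$, and each edge lies in exactly
one $E_i$. Opposite sides of a square lie in the same $E_i$ and adjacent
sides in different ones. Hence the non-empty $E_i$ give a partition into
blocks. If $f$ is injective, they separate all vertices.

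Conversely, let $E_1,\ldots,E_N$ be the cuts of a partition into blocks, and
let $f_i$ be a $\{0,1\}$-valued function on vertices which changes exactly
along $E_i$. In a $k$-cube of $K$, each of the $k$ classes of parallel edges
lies in one $E_i$. Different classes lie in different $E_i$, because their
walls cross. So $f=(f_1,\ldots,f_N)$ takes this cube isomorphically onto a
$k$-face of $I^N$. If the cuts separate all vertices, then $f$ is injective
on vertices. It is then an embedding, since a cube of $K$ is determined by
its vertices.
\end{pf}

\subsection{Blocks and the corank}

\begin{defin}
The {\em corank} $\crk(\Gamma)$ of a finitely generated group $\Gamma$ is
the largest $r$ such that $\Gamma$ maps onto the free group of rank $r$. We
write $\crk(K)$ for $\crk(\pi_1(K))$.
\end{defin}

Clearly $\crk(K)\leq b_1(K)$, where $b_1$ is the first Betti number over
$\mathbb{Q}$, and $\crk(K)=0$ if and only if $b_1(K)=0$.

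Let $B$ be a non-crossing set of tame walls, and orient each of them. The
{\em chambers} of $B$ are the components of the graph obtained from the
$1$-skeleton of $K$ by deleting the edges of these walls. Suppose that
$e,e'\in W\in B$ are opposite sides of a square. Their tails are joined by a
side whose wall crosses $W$, and which is therefore not deleted. It follows
that all tails of $W$ lie in one chamber, and the same holds for heads. So
there is a connected {\em dual graph} $G(B)$, possibly with loops and
multiple edges, whose vertices are the chambers and whose edges are the
members of $B$.

\begin{prop}\label{prop:dual}
$b_1(G(B))\leq\crk(K)$.
\end{prop}

\begin{pf}
Collapsing the chambers maps the $1$-skeleton of $K$ to $G(B)$. The boundary
of a square goes either to a point or to an edge traversed forth and back.
Hence we obtain a homomorphism $\pi_1(K)\rightarrow\pi_1(G(B))$. Since
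chambers are connected, every closed walk in $G(B)$ comes from a closed path
in $K$. So $\pi_1(K)$ maps onto a free group of rank $b_1(G(B))$.
\end{pf}

\begin{theo}\label{thm:blocks}
A block which contains no smaller block consists of at most $\crk(K)+1$
walls. Both parts of Proposition~\ref{prop:criterion} remain true if only
such minimal blocks are allowed.
\end{theo}

\begin{pf}
Let $B$ be a minimal block. Each chamber lies on one side of the cut, so
$G(B)$ has no loops. The walls incident to a given chamber form a block,
which by minimality is the whole of $B$. Thus each edge of $G(B)$ is
incident to each vertex, and there are exactly two vertices. By
Proposition~\ref{prop:dual}, $|B|-1=b_1(G(B))\leq\crk(K)$. The second
statement follows by repeated use of Lemma~\ref{lem:refine}.
\end{pf}

\subsection{Complete obstructions in small corank}

\begin{defin}
The vertices of the {\em pairing graph} $\Pi_K$ are the essential walls of
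$K$. Two distinct walls are adjacent if they do not cross.
\end{defin}

\begin{theo}\label{thm:matching}
Suppose that $\crk(K)\leq 1$. Then the following conditions are equivalent,
and they can be tested in polynomial time.
\begin{enumerate}
\item[{\rm (a)}] $K$ is mappable.
\item[{\rm (b)}] All walls are tame and $\Pi_K$ has a perfect matching.
\item[{\rm (c)}] All walls are tame and, for each set $S$ of essential
walls, $\Pi_K-S$ has at most $|S|$ components of odd order.
\end{enumerate}
\end{theo}

\begin{pf}
Assume (a). All walls are tame by Lemma~\ref{lem:refine}. By
Theorem~\ref{thm:blocks} they can be partitioned into minimal blocks of size
one or two. The blocks of size one are separating walls, and those of size
two consist of essential walls. This gives (b).

Assume (b), and let $W,W'$ be a matched pair. The connected graph
$G(\{W,W'\})$ has two edges, and by Proposition~\ref{prop:dual} it has at
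least two vertices. Neither edge is a bridge, since a bridge is a separating
wall. So this graph is a cycle of length two, and $\{W,W'\}$ is a block. The
matched pairs and the separating walls form a partition into blocks, which
gives (a).

The equivalence of (b) and (c) is Tutte's theorem \cite{Tutte}. The walls,
their holonomy and the graph $\Pi_K$ are found by graph search, and perfect
matchings by the algorithm of Edmonds \cite{Edmonds}.
\end{pf}

\begin{cor}\label{cor:zero}
Suppose that $b_1(K)=0$. Then $K$ is mappable if and only if all its walls
are tame. It is embeddable if and only if, in addition, every two distinct
vertices are separated by a wall. Both conditions can be tested in
polynomial time.
\end{cor}

\begin{pf}
By Proposition~\ref{prop:dual} the dual graph of a single tame wall is not a
loop, so every tame wall is separating. The minimal blocks are thus exactly
the single tame walls, and Theorem~\ref{thm:blocks} applies.
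\end{pf}

\begin{exam}{\rm
Theorem~\ref{thm:matching} applies to tori of all dimensions, and more
generally whenever $\pi_1(K)$ is virtually solvable. It also applies to the
closed hyperbolic $3$-manifolds of corank one and arbitrarily large first
Betti number constructed by Harvey \cite{Harvey}.}
\end{exam}

\section{Cubulations with prescribed walls}\label{sec:construction}

From now on $M$ is a fixed closed, connected PL manifold of dimension $n\geq
2$. We cut $M$ open, insert stacks of parallel walls, and let these walls
change places according to a list of words. Insertion of a product layer is
a familiar operation, compare the fissuring of \cite{BBC}. The lists of
words are modelled on the wiring diagrams used for arrangements of
pseudolines \cite{Goodman}. For collars and regular neighborhoods we refer
to \cite{RS}.

\subsection{Seams}

\begin{defin}
A {\em seam} in $M$ is a PL surjection $q:M'\rightarrow M$ from a compact PL
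$n$-manifold, with the following properties. Let $\Theta=q(\partial M')$,
and call the components $\Sigma_i$ of $\partial M'$ the {\em sides}.
\begin{enumerate}
\item[{\rm (a)}] The map $q$ is a homeomorphism from $\inte M'$ onto
$M\setminus\Theta$, and it is injective on each side.
\item[{\rm (b)}] $\Theta$ is a finite union of compact $(n-1)$-manifolds,
the {\em pages}, which meet only along their boundaries. Each $q(\Sigma_i)$
is a union of pages, and each page lies in $q(\Sigma_i)$ for exactly two
values of $i$.
\end{enumerate}
The {\em graph of the seam} has the components of $M'$ and of $\Theta$ as
vertices. It has one edge for each side $\Sigma_i$, joining the components
which contain $\Sigma_i$ and $q(\Sigma_i)$.
\end{defin}

\begin{prop}\label{prop:seams}
\begin{enumerate}
\item[{\rm (a)}] If $\crk(M)\geq 1$, then $M$ has a seam with two disjoint
pages $N,N'$ and four sides, whose graph is a cycle.
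\item[{\rm (b)}] If $\crk(M)\geq 2$, then $M$ has a seam with three sides
and three pages $P_{12},P_{13},P_{23}$, where $P_{ij}$ lies on the sides $i$
and $j$. Its graph consists of three parallel edges.
\end{enumerate}
\end{prop}

\begin{pf}
If $\crk(M)\geq r$, then $M$ contains $r$ disjoint, closed, connected,
bicollared hypersurfaces whose union has connected complement. This is well
known \cite{Jaco} \cite{Gelbukh}, and we recall the reason. Realize an
epimorphism to the free group by a simplicial map to a triangulated wedge of
$r$ circles. Take the preimage of the midpoint of one edge in each circle.
The epimorphism factors through the fundamental group of the graph dual to
the components of these hypersurfaces. This graph therefore has at least $r$
edges outside a spanning tree, and we keep the components corresponding to
$r$ such edges.

For (a), let $N$ be one such hypersurface and $N'$ a parallel copy. Cutting
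along both leaves two components, each bounded by one copy of $N$ and one
copy of $N'$.

For (b), take two such hypersurfaces $N_1,N_2$. Join them by an arc through
their complement, and thicken it to a handle $\Delta\times[-1,1]$, where
$\Delta$ is an $(n-1)$-disc. The handle meets $N_1\cup N_2$ exactly in the
discs $\Delta_1=\Delta\times\{-1\}\subset N_1$ and
$\Delta_2=\Delta\times\{1\}\subset N_2$. Put
\begin{align*}
P_{12}&=\Delta\times\{0\},\\
P_{13}&=(N_1\setminus\inte\Delta_1)\cup(\partial\Delta\times[-1,0]),\\
P_{23}&=(N_2\setminus\inte\Delta_2)\cup(\partial\Delta\times[0,1]).
\end{align*}
To obtain $M'$, cut $M$ along $N_1\cup N_2$ and cut out the handle. Then
attach the two halves of the handle, along $\Delta_1$ and $\Delta_2$, to the
copies of $N_1$ and $N_2$ which face away from it. The three sides map
homeomorphically onto
\[
P_{12}\cup P_{13}\cong N_1,\qquad P_{12}\cup P_{23}\cong N_2,\qquad
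P_{13}\cup P_{23}\cong N_1\# N_2 .
\]
Evidently $\Theta$ is connected. The manifold was connected before the
handle was cut out, so each component of $M'$ meets the third side. As this
side is connected, so is $M'$.
\end{pf}

\subsection{The base of the bundle}\label{sec:base}

Fix a seam. Triangulate $M'$ and $M$ so that $q$ is simplicial, the pages
are subcomplexes, and each page has an interior vertex. For a simplicial
complex $S$ on the vertex set $V$ and an integer $L\geq 1$, let
\[
C_L(S)=\{x\in[0,L]^V \mid \supp x\in S \mbox{ and } \max_v x_v=L\}.
\]
This is a subcomplex of the lattice of $\mathbb{R}^V$. For $L=1$ it is the
standard subdivision of $S$, in which each $k$-simplex is divided into $k+1$
cubes. For larger $L$ these cubes are subdivided further.

Let $C$ and $C'$ be the resulting cubulations of $M$ and $M'$. Being
finite-to-one, $q$ is injective on each simplex, and it induces a
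non-degenerate map $C'\rightarrow C$. Each cube of $C$ not contained in
$\Theta$ has a unique lift to $C'$.

For $v\in V$ and $0\leq j<L$, the edges of $C$ on which $x_v$ runs from $j$
to $j+1$ are the edges $y\times[j,j+1]$ of the subcomplex $C_L(\lk
v)\times[j,j+1]$. Since $n\geq 2$, the link of $v$ is connected, so these
edges form a single wall. Thus {\em every wall of $C$ is separating, and
every two distinct vertices of $C$ are separated by a wall.}

In each page $P$ choose an interior vertex $p$, and put $Y_P=C_L(\lk_P p)$.
The vertex $p$ belongs to no other page. Therefore
\begin{equation}\label{eq:band}
\{x\in\Theta\mid 0<x_p<L\}=Y_P\times(0,L),
\end{equation}
and this open subset of $\Theta$ meets no page except $P$. We call it the
{\em band} of $P$. Its closure is the subcomplex $Y_P\times[0,L]$.

\subsection{From words to cubulations}

\begin{defin}\label{def:wiring}
A {\em wiring} of length $L\geq 2$ on a seam consists of the following data.
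\begin{enumerate}
\item[{\rm (a)}] For each side $\Sigma_i$, a path $R_i$ of positive length,
leading from a {\em root} to a {\em tip}. The edges of these paths are
labelled by distinct {\em letters}. Let $\Lambda_i$ be the set of letters of
$R_i$.
\item[{\rm (b)}] For each page, with sides $i<j$, a sequence of words
$w_0,\ldots,w_{L-1}$, each of which lists the letters of
$\Lambda_i\cup\Lambda_j$ in some order. Both $w_0$ and $w_{L-1}$ are equal
to the {\em standard word}, read along $R_i$ from tip to root and then along
$R_j$ from root to tip. Consecutive words are either equal or differ by a
{\em swap} of two neighboring letters.
\end{enumerate}
The {\em letter graph} is obtained from the graph of the seam by replacing
the edge of each side $\Sigma_i$ by the path $R_i$.
\end{defin}

Since repetitions are allowed, sequences on different pages can always be
brought to the same length. We now associate to a wiring a cubical bundle
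over $C$, in two steps.

\medskip\noindent
{\bf The straight bundle.} If $F\not\subset\Theta$, let $X_F$ be a point. If
$F\subset\Theta$, let $X_F$ be the tree obtained by joining at their roots
all the paths $R_i$ with $F\subset q(\Sigma_i)$. For $F'\subset
F\subset\Theta$ the map $X_F\rightarrow X_{F'}$ is the inclusion. Suppose
that $F\not\subset\Theta$ has a face $F'\subset\Theta$. The corresponding
face of the lift of $F$ lies in exactly one side $\Sigma_i$, and we send the
point $X_F$ to the tip of $R_i$. These maps are functorial, by the
uniqueness of lifts. Denote the total space by $K_0$.

\medskip\noindent
{\bf The twisted bundle.} Over the band of a page $P$, the fibre of the
straight bundle is a path spelling the standard word. We change these
fibres. Let $E$ be any cube of $Y_P$.
\begin{itemize}
\item Over $E\times[t,t+1]$, for $0\leq t\leq L-1$, put a path spelling
$w_t$.
\item Over $E\times\{t\}$, for $0<t<L$, put the union of the paths spelling
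$w_{t-1}$ and $w_t$. If the words are equal, the paths coincide. If
$w_{t-1}=u\,ab\,v$ and $w_t=u\,ba\,v$, the paths share the parts $u$ and
$v$, and the cycle formed by $ab$ and $ba$ is filled with a square.
\end{itemize}
The ends of all these paths are still regarded as the two tips, so the maps
from the one-point fibres are defined as before. The maps between the new
fibres are the evident identities and inclusions. By (\ref{eq:band}), a cube
of $\Theta$ which meets the band is one of the cubes just listed. Finally,
the fibres over $E\times[0,1]$ and $E\times[L-1,L]$ have not changed, so
their maps to the fibres outside the band are retained.

Doing this on all pages gives a cubical bundle. Its total space $K$ is the
{\em realization} of the wiring. An edge of $K$ is {\em horizontal} if it
projects to an edge of $C$, and {\em vertical} if it lies in the fibre over
a vertex. Each vertical edge carries a letter.

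\begin{prop}\label{prop:realize}
The realization $K$ is a cubulation of $M$. For a fixed seam it can be
computed in time polynomial in $L$ and the number of letters. It has the
following properties.
\begin{enumerate}
\item[{\rm (a)}] The horizontal edges over each wall of $C$ form a
separating wall of $K$. Two vertices are separated by one of these walls if
and only if they lie in different fibres.
\item[{\rm (b)}] The vertical edges with a given letter $a$ form a tame wall
$W_a$. The walls $W_a$ and $W_b$ cross if and only if $a$ and $b$ are
swapped somewhere in the wiring.
\item[{\rm (c)}] For a set $Z$ of letters, $\bigcup_{a\in Z}W_a$ is a cut of
$K$ if and only if $Z$ is a cut of the letter graph.
\end{enumerate}
\end{prop}

\begin{pf}
Both $K_0$ and $K$ are cubical complexes by Proposition~\ref{prop:bundle}.
The base has $O(L^n)$ cubes and the size of each fibre is linear in the
number of letters, which gives the time bound.

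The complex $K_0$ consists of a copy of $C'$ and the collars $\Sigma_i\times
R_i$. The collars are attached to $\partial M'$ at the tips, and they are
glued to each other at the roots by the map $q$. By the collar theorem there
is a PL homeomorphism from $M'$ with these collars attached onto $M'$, which
takes $(x,\mbox{root})$ to $x$. It descends to a PL homeomorphism $K_0\cong
M$.

For a page $P$, let $R$ be the product of $[0,L]$ and the path spelling the
standard word. Then $Y_P\times R$ is a subcomplex of $K_0$. The remaining
cubes meet it only at the tips or at the levels $0$ and $L$, that is in
$Y_P\times\partial R$. Twisting replaces $Y_P\times R$ by $Y_P\times D$,
where $D$ is obtained from the rectangle $R$ by slitting it along some
disjoint two-edge paths and filling each slit with a square. So $D$ is a
disc with $\partial D=\partial R$. A PL homeomorphism $D\cong R$ which is
the identity on the boundary shows that twisting does not change the PL
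type. Hence $K\cong M$.

A square of $K$ is the product of a square of $C$ and a vertex of its fibre,
or the product of two edges, or one of the inserted squares.

(a) The edges over a fixed edge of $C$ belong to one wall, because fibres
are connected. Every square of $C$ lifts to $K$, so all edges over a wall of
$C$ belong to one wall. Conversely, opposite horizontal sides of a square
project to the same wall of $C$, while adjacent horizontal sides project to
adjacent sides of a square of $C$. The statement now follows from the
properties of the walls of $C$ established in Section~\ref{sec:base}.

(b) Opposite vertical sides of a square carry the same letter. A letter
$a\in\Lambda_i$ occurs precisely in the fibres over the cubes of
$q(\Sigma_i)$. Over a vertex it occurs once, or twice on opposite sides of
an inserted square. Over an edge it gives a square which connects
occurrences over the two ends. Since $\Sigma_i$ is connected, the edges
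labelled $a$ form a single wall.

Two adjacent sides of a square are both vertical only in an inserted square,
where they carry the two swapped letters. This determines the crossings. To
see that $W_a$ is two-sided, orient it towards the tip of $R_i$ in the
straight fibres. In the twisted fibres, orient it along each word towards
the end corresponding to that tip. These orientations agree on opposite
sides of every square.

(c) Let $K'$ be the common subcomplex of $K$ and $K_0$ obtained by removing
all the sets $Y_P\times\inte D$, respectively $Y_P\times\inte R$. A disc is
simply connected and its boundary is connected. Hence every closed edge path
in $K$, and likewise in $K_0$, is freely homotopic to one in $K'$. The
parity with which a closed path meets a wall is a homotopy invariant, and
the two labellings agree on $K'$. So $Z$ defines a cut of $K$ if and only if
it defines a cut of $K_0$.

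In $K_0$ the walls $W_a$ are non-crossing. Their chambers correspond to the
components of $\Theta$, the components of $M'$, and the intermediate levels
of the collars. Their dual graph is thus the letter graph. Closed paths in
$K_0$ project to closed walks in this graph with the same letters, and every
closed walk arises in this way. This proves (c).
\end{pf}

By part (a) and Lemma~\ref{lem:refine}, a horizontal wall can always be
split off from its block. In applying Proposition~\ref{prop:criterion} to a
realization we may therefore take each horizontal wall as a block by itself,
and {\em only the letters have to be partitioned}.

\begin{exam}\label{exam:sharp}{\rm
On the seam of Proposition~\ref{prop:seams}(b), take one letter on each side
and make no swaps. The realization has exactly three essential walls, and
they form a block. It is mappable although its pairing graph has no perfect
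matching. So Theorem~\ref{thm:matching} holds for all cubulations of $M$ if
and only if $\crk(M)\leq 1$.}
\end{exam}

\section{The dichotomy}\label{sec:dichotomy}

Let ${\rm Map}(M)$ and ${\rm Emb}(M)$ be the problems of deciding whether a
cubulation of $M$, given by its face poset, is mappable and embeddable,
respectively.

\medskip\noindent
{\bf Caveat:} We are not asked to verify that the input is homeomorphic to
$M$. By Proposition~\ref{prop:criterion}, mappability and embeddability are
in NP for arbitrary connected cubical complexes, with a partition into
blocks as the certificate. When we call ${\rm Map}(M)$ or ${\rm Emb}(M)$
NP-complete, we mean that there is also a polynomial time many-one reduction
from an NP-complete problem, all of whose outputs are cubulations of $M$.

\subsection{Maps and $3$-dimensional matching}

\begin{theo}\label{thm:map-hard}
If $\crk(M)\geq 2$, then ${\rm Map}(M)$ is NP-complete.
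\end{theo}

\begin{pf}
An instance of $3$-dimensional matching consists of disjoint non-empty sets
$X_1,X_2,X_3$ of the same size and a set $T\subset X_1\times X_2\times X_3$.
It is NP-complete to decide whether some members of $T$ partition $X_1\cup
X_2\cup X_3$ \cite{GJ}. We first pass to partitions of a graph into
triangles. We use the gadget from \cite{GJ}, and record that the graph is
tripartite.

For each $\tau=(x_1,x_2,x_3)\in T$ take nine new vertices $\tau_{ij}$,
$1\leq i,j\leq 3$, arranged as a matrix. Let $\Lambda_j$ consist of $X_j$
and all vertices in the $j$-th columns. Let $H$ be the graph on
$\Lambda_1\cup\Lambda_2\cup\Lambda_3$ formed by the following seven
triangles for each $\tau$: the diagonal $\{\tau_{11},\tau_{22},\tau_{33}\}$,
the three rows, and the three {\em modified rows} in which $\tau_{ii}$ is
replaced by $x_i$. The sets $\Lambda_j$ are independent and have equal size.

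There are no other triangles in $H$. Indeed, an off-diagonal vertex lies
only in its row and its modified row, and a triangle without off-diagonal
vertices must be a diagonal. In a partition of the vertices into triangles,
each $\tau$ therefore contributes either its three rows, or its diagonal and
its three modified rows. The second choice covers $x_1,x_2,x_3$ and the
first covers none of them. So $H$ has a partition into triangles if and only
if the instance has a solution.

Now use the seam of Proposition~\ref{prop:seams}(b), with $\Lambda_i$ as the
set of letters on the side $i$. On the page $P_{ij}$ proceed as follows,
starting from the standard word. First reverse the order of $\Lambda_i$ and
the order of $\Lambda_j$ by swaps, so that every two letters of the same set
get swapped. Then treat in turn each pair $a\in\Lambda_i$, $b\in\Lambda_j$
which is {\em not} an edge of $H$. Bring $a$ and $b$ to the middle of the
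word by swaps within $\Lambda_i$ and within $\Lambda_j$, swap them, and swap
them back. At the end return to the standard word by swaps within the two
sets. This is a wiring of polynomial length. Let $K$ be its realization.

By Proposition~\ref{prop:realize}(b), a set $Z$ of letters is non-crossing
if and only if it is a clique of $H$. In particular it then has at most one
letter in each $\Lambda_i$. The letter graph consists of three paths with
common ends. By Proposition~\ref{prop:realize}(c), $Z$ defines a cut if and
only if
\[
|Z\cap\Lambda_1|\equiv|Z\cap\Lambda_2|\equiv|Z\cap\Lambda_3|\pmod 2 .
\]
So the blocks of letters are exactly the triangles of $H$. By
Proposition~\ref{prop:criterion}, $K$ is mappable if and only if $H$ has a
partition into triangles.
\end{pf}

\subsection{Embeddings and pairings of letters}

A {\em factor} of a word is a string of consecutive letters in it. A
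partition of all the letters of a wiring into pairs is {\em good} if there
is no word in the wiring with a non-empty factor whose set of letters is a
union of pairs.

\begin{prop}\label{prop:good}
The realization of a wiring on the seam of Proposition~\ref{prop:seams}(a)
is embeddable if and only if the letters have a good pairing.
\end{prop}

\begin{pf}
The letter graph is a cycle. By Proposition~\ref{prop:realize}, the blocks
of letters are the non-empty sets of even size in which no two letters are
swapped. Each of them can be divided into blocks of size two. By
Lemma~\ref{lem:refine} and Proposition~\ref{prop:criterion}, the realization
is embeddable if and only if the letters can be paired so that no pair is
swapped and every two distinct vertices in a common fibre are separated by
some pair.

The two pages are disjoint, so each fibre is a point, a path spelling a
word, or the union of two such paths and a square. Two distinct vertices on
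the path of a word are joined by a non-empty factor, and every non-empty
factor of every word occurs in this way. These vertices are separated by no
pair exactly when the factor meets every pair evenly, that is when it is a
union of pairs.

The only other pairs of vertices in a fibre are the two middle corners of an
inserted square. They are joined by two edges carrying the swapped letters,
and these letters also form a factor. The last remark shows in addition that
in a good pairing no pair is swapped.
\end{pf}

\begin{theo}\label{thm:emb-hard}
If $b_1(M)\geq 1$, then ${\rm Emb}(M)$ is NP-complete, even for cubulations
which are known to be mappable.
\end{theo}

\begin{pf}
We reduce from $3$-satisfiability \cite{GJ}. Consider a formula with $k\geq
1$ clauses, each containing three occurrences of literals. Let $B$ be the
set of the $3k$ occurrences. Let $A$ consist of the $k$ clauses and $2k$
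dummy letters. Call $(c,b)\in A\times B$ {\em forbidden} if $c$ is a clause
and $b$ is an occurrence in a different clause. Let $\mathcal{C}$ be the
following list of words:
\begin{enumerate}
\item[(i)] each single letter of $A\cup B$;
\item[(ii)] $aa'$, for all distinct $a,a'\in A$;
\item[(iii)] $cb$, for each forbidden pair $(c,b)$;
\item[(iv)] $c\,c'\,b\,b'$, whenever $b$ and $b'$ are occurrences of
complementary literals in distinct clauses $c$ and $c'$, respectively.
\end{enumerate}

We use the seam of Proposition~\ref{prop:seams}(a) and four additional
letters $s,t,s',t'$. The two sides of $N'$ carry the letters $s'$ and $t'$,
and every word on $N'$ is $s't'$. The two sides of $N$ carry $A\cup\{s\}$
and $\{t\}\cup B$, ordered so that the standard word is
$\alpha_0\,s\,t\,\beta_0$, where $\alpha_0$ lists $A$ and $\beta_0$ lists
$B$.

Each $\gamma\in\mathcal{C}$ is of the form $\gamma_A\gamma_B$, where
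$\gamma_A$ is a word in $A$ and $\gamma_B$ a word in $B$, one of them
possibly empty. On the page $N$ make the following excursion for each
$\gamma$ in turn. Rearrange $\alpha_0$ by swaps so that it ends with
$\gamma_A$, and $\beta_0$ so that it begins with $\gamma_B$. Move $s$ to the
left across $\gamma_A$, and then $t$ to the right across $\gamma_B$. Now
$s\,\gamma\,t$ is a factor. Retrace these steps back to the standard word.
The resulting wiring has polynomial length, and every word on $N$ has the
form
\begin{equation}\label{eq:word}
\alpha\; s\;\delta\; t\;\beta,
\end{equation}
where $\alpha$ is a word in $A$, $\beta$ is a word in $B$, and $\delta$ is a
possibly empty factor of a member of $\mathcal{C}$. Let $K$ be the
realization.

No letter of $A$ is ever swapped with a letter of $B$. Any bijection from
$A$ to $B$, together with the pairs $\{s,s'\}$ and $\{t,t'\}$, thus gives a
partition of the letters into blocks. So $K$ is always mappable. By
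Proposition~\ref{prop:good}, it remains to show that a good pairing exists
if and only if the formula is satisfiable.

Suppose that there is a good pairing. Letters which are neighbors in some
word are not paired. The letters $s$ and $t$ are neighbors in the standard
word, and by (i) each of them is somewhere a neighbor of each letter of
$A\cup B$. Hence their partners are $s'$ and $t'$, in some order. By (ii) no
two letters of $A$ are paired. Since $|A|=|B|$, the pairing defines a
bijection from $A$ to $B$. By (iii) each clause is paired with one of its
own occurrences, and by (iv) no two of these occurrences are complementary.
Making all of them true satisfies the formula.

Conversely, take a satisfying assignment and pair each clause with a true
occurrence in it. Pair the dummy letters with the remaining occurrences, $s$
with $s'$, and $t$ with $t'$. Suppose that a non-empty factor is a union of
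pairs. It contains none of $s,t,s',t'$, because their partners are on the
other page. So it lies within $\alpha$, $\beta$ or $\delta$ in
(\ref{eq:word}). It has equally many letters from $A$ and from $B$, so it
lies in $\delta$. This leaves three possibilities: a word of type (iii), the
middle part $c'b$ of a word of type (iv), or a whole word $c\,c'\,b\,b'$ of
type (iv).

The first two are forbidden pairs, which we have not used. In the third case
$(c',b)$ is forbidden, so $c$ is paired with $b$ and $c'$ with $b'$. Then
two complementary literals are both true, a contradiction. The pairing is
therefore good.
\end{pf}

\subsection{The classification}

Theorem~\ref{thm:matching}, Corollary~\ref{cor:zero} and
Theorems~\ref{thm:map-hard} and~\ref{thm:emb-hard} together give our main
result.

\begin{theo}\label{thm:main}
Suppose that $M$ is a closed, connected PL manifold of dimension at least
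$2$.
\begin{enumerate}
\item[{\rm (a)}] If $\pi_1(M)$ does not map onto the free group of rank two,
then the mappable cubulations of $M$ are those described in
Theorem~\ref{thm:matching}, and ${\rm Map}(M)$ is solvable in polynomial
time. Otherwise ${\rm Map}(M)$ is NP-complete.
\item[{\rm (b)}] If $\pi_1(M)$ does not map onto $\mathbb{Z}$, then the
embeddable cubulations of $M$ are those described in
Corollary~\ref{cor:zero}, and ${\rm Emb}(M)$ is solvable in polynomial time.
Otherwise ${\rm Emb}(M)$ is NP-complete.
\end{enumerate}
\end{theo}

\begin{exam}{\rm
The orientable surface of genus $g$ has corank $g$, and the connected sum of
$h$ projective planes has corank $\lfloor h/2\rfloor$, see \cite{Gelbukh}.
So the mappability of quadrangulations is decided by
Theorem~\ref{thm:matching} on five closed surfaces: the sphere, the torus,
and the non-orientable surfaces with $h\leq 3$. On all other closed surfaces
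it is NP-complete. Embeddability is NP-complete on every closed surface
except the sphere and the projective plane.}
\end{exam}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a finitely presented group and let $k\geq 2$. For connected
$k$-dimensional cubical complexes with fundamental group $\Gamma$,
mappability is solvable in polynomial time if $\crk(\Gamma)\leq 1$ and
NP-complete otherwise. Embeddability is solvable in polynomial time if
$\crk(\Gamma)=0$ and NP-complete otherwise.
\end{cor}

\begin{pf}
The results of Section~\ref{sec:lattices} hold for all connected complexes.
For hardness, recall that $\Gamma=\pi_1(M)$ for a closed PL manifold $M$ of
dimension $\max\{4,k\}$. Replace each cubulation produced by the reductions
by its $k$-skeleton. This changes neither the fundamental group nor the
conditions of Proposition~\ref{prop:criterion}, since both depend only on
the $2$-skeleton.
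\end{pf}

\begin{rem}{\rm
In the hard cases, a complete system of obstructions with certificates of
polynomial size, verifiable in polynomial time, would imply
$\mathrm{NP}=\mathrm{coNP}$. One can also see directly that the known
holonomy obstructions vanish on all outputs of our two reductions. All their
walls are tame. In both reductions the set of all letters defines a cut, so
the set of all edges is a cut and the graph of $K$ is bipartite. A flip
between adjacent $n$-cubes, in the sense of \cite{Ziv}, fixes a vertex and
hence preserves the two classes of vertices. A signed permutation matrix
with an odd number of negative entries interchanges the two classes of
vertices of the cube. So no such matrix occurs as a holonomy, and $I(K)=0$,
whether the answer is positive or negative.}
\end{rem}

\end{document}
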